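\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\vmin}{\underline{v}}
\newcommand{\acon}{\alpha_{\mathrm{con}}}
\newcommand{\asub}{\alpha_{\mathrm{sub}}}

\title{Shapley Value Fairness beyond Linear Valuations:\\ Tight Bounds for Similar Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapley Value Fairness (SVF) asks for an allocation of divisible goods that gives every agent, without monetary transfers, a large fraction of her Shapley value in the welfare game. Bei, Lu, Wu and Zhou proved that the ratio $\ln n+1$ is achievable for $n$ agents with concave valuations. For linear valuations they refined this to $O(\min\{k,\ln\gamma,\ln n\})$, where $k$ is the number of agent types and $\gamma$ bounds the ratio between agents' values. They asked for such refinements in broader concave classes.

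We determine the worst-case ratio in all three parameters, up to absolute constants, for two domains. For general concave valuations it is $\Theta(1+(1-1/\gamma)\ln n)$ for every $k\ge2$. For fixed $\gamma$ we obtain the leading constant: the ratio is $\bigl(\frac12(1-1/\gamma)+o(1)\bigr)\ln n$. For gross substitutes, which include every instance with one good and all separable valuations, it is
\[
\Theta\left(\min\left\{k,\ \frac{\ln(1+\ln n/\ln\gamma)}{\ln(1+1/\ln\gamma)}\right\}\right).
\]
In particular, when the agents' valuations agree within a constant factor, the guarantee for substitutes improves from $\ln n+1$ to a tight $\Theta(\ln\ln n)$. Both results hold with the aggregate demand $D\le n$ in place of $n$.
\end{abstract}

\section{Introduction}

When a valuation measures what an agent produces from a resource, it is reasonable to let her entitlement depend on her contribution. Moulin~\cite{moulin} measured this contribution by the Shapley value~\cite{shapley} of the game in which each coalition is worth its optimal welfare. With money, these entitlements can be paid exactly. Bei, Lu, Wu and Zhou~\cite{blwz} studied the problem without money. They call an allocation \emph{$\alpha$-Shapley value fair} ($\alpha$-SVF) if each agent obtains at least a $1/\alpha$ fraction of her Shapley value.

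As an illustration, let three research groups share one unit of computing time, from which they produce $2$, $1$ and $1$ per unit. Their Shapley values are $4/3$, $1/3$ and $1/3$. Meeting all three would take $4/3$ units of time, so the best ratio is $4/3$.

The main theorem of~\cite{blwz} gives a $(\ln n+1)$-SVF allocation for all concave valuations. As a function of $n$ alone this is asymptotically tight, but the hard instance has $n$ different agents with exponentially separated values. For \emph{linear} valuations such heterogeneity is necessary: the ratio is at most $k$ with $k$ agent types, and at most $1+\ln\gamma$ when values differ by a factor of at most $\gamma$~\cite[Section~4]{blwz}. Real research groups, however, have diminishing returns, and they may need computing time and data together. For such agents the known guarantee is logarithmic in the number of agents or in their total demand, however similar they are. The conclusion of~\cite{blwz} asks which structural properties give better guarantees beyond the linear case.

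\subsection{Our Results}

We say that an instance has fluctuation $\gamma$ if $v_i(x)\le\gamma v_j(x)$ for all agents $i,j$ and all bundles $x$. The natural conjecture is that the bound $O(\min\{k,\ln\gamma,\ln n\})$ extends to concave valuations. We show that it does not, and we find the bounds that replace it (Table~\ref{tab:results}).

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Valuations & Worst-case ratio & $\gamma=2$ & $k=2$\\
\midrule
Linear~\cite{blwz} & $\Theta(\min\{k,\ln\gamma,\ln n\})$ & $\Theta(1)$ & $\Theta(1)$\\
Substitutes (Theorem~\ref{thm:sub}) & $\Theta\bigl(\min\{k,\ \ln\gamma\cdot\ln(1+\frac{\ln n}{\ln\gamma})\}\bigr)$ & $\Theta(\ln\ln n)$ & $\Theta(1)$\\
Concave (Theorem~\ref{thm:con}) & $\Theta(\ln n)$ & $\Theta(\ln n)$ & $\Theta(\ln n)$\\
\bottomrule
\end{tabular}
\caption{Worst-case ratios for $k\ge2$ and $\gamma\ge2$. Our theorems also cover $1<\gamma<2$, and allow the aggregate demand $D$ in place of $n$.}
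\label{tab:results}
\end{table}

Our first result concerns all concave valuations. We prove that the ratio is at most $\frac12(1-1/\gamma)\ln n+5\gamma$. When $\gamma=o(\ln n)$, this asymptotically saves at least half of the bound $\ln n+1$. The leading term is optimal even with two agent types. Once $\gamma/\ln n\to\infty$, two types already force the full $(1-o(1))\ln n$.

These lower bounds use complementary goods. Our second result shows that without complementarities the guarantee improves exponentially. For gross substitutes and constant $\gamma$ the ratio is $O(\ln\ln n)$. We determine it for all $n$, $k$ and $\gamma$, and the matching lower bound needs only one good. The upper bound also applies to lotteries over indivisible goods (Corollary~\ref{cor:indivisible}).

Finally, $k$ types give a ratio of at most $k$ both for substitutes and for a class that contains Leontief, Cobb--Douglas and CES valuations. The factor $k$ cannot be lowered (Theorem~\ref{thm:types}).

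The upper bounds in terms of $\gamma$ share one idea. We put dual weights on the agents and treat the first $r$ arrivals of the random order separately. An equal split shows that fewer than $r$ agents can have a large weight, so these agents seldom arrive early. The other agents are controlled by the total welfare of $r$ agents. For substitutes, a price argument then shows that, for constant $\gamma$, all positions between $nt^2$ and $nt$ together cost only $O(1)$. About $\ln\ln n$ such ranges cover the order.

\subsection{Related Works}

The model, the parameters and the baseline bounds come from~\cite{blwz}. Lemma~\ref{lem:base} below is their argument in dual form. We also reuse two devices from their linear analysis: slicing welfare into value levels, and hard instances with geometric values. Bai, Munagala, Shen and Zhang~\cite{bmsz} study the simultaneous approximation of other shares for divisible goods.

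Moulin~\cite{moulin} showed that, under a substitutability assumption, the Shapley value passes the stand-alone test: no coalition is entitled to more than it could produce with all the goods. Babaioff and Feige~\cite{bf} discuss this property for submodular welfare games. It yields the bound $k$ for substitutes. Our two-type instance violates the test by a logarithmic factor.

Gross substitutes were introduced by Kelso and Crawford~\cite{kc}. Their description by submodular indirect utilities, and the resulting submodularity of the welfare game, are due to Ausubel and Milgrom~\cite{am}. Milgrom and Strulovici~\cite{ms} treat divisible goods. The level games in Section~\ref{ssec:sub-lower} are those behind O'Neill's random arrival rule~\cite{oneill}.

\section{Preliminaries}

There are $n$ agents $N$ and $m$ divisible items $M$, each in unit supply. Every valuation $v_i:[0,1]^m\to\bR_{\ge0}$ is concave, non-decreasing and continuous, with $v_i(\mathbf0)=0$. At least one valuation is nonzero. An allocation consists of bundles $x_i\ge\mathbf 0$ with $\sum_i x_i\le\one$; leftovers can be handed out arbitrarily. For $S\subseteq N$, let $f(S)$ be the maximum of $\sum_{i\in S}v_i(x_i)$ over allocations.

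\subsection{Shapley Value Fairness}

Let $\pi:N\to[n]$ be a uniformly random arrival order. If $S$ is the set of agents before $i$, her marginal contribution is $\Delta_i^\pi=f(S\cup\{i\})-f(S)\ge0$. Her Shapley value is $\phi_i=\E[\Delta_i^\pi]$.

\begin{definition}[\cite{blwz}]
An allocation is $\alpha$-SVF if $v_i(x_i)\ge\phi_i/\alpha$ for all $i$. We write $\alpha^*$ for the least $\alpha$ for which such an allocation exists.
\end{definition}

Since $\sum_i\phi_i=f(N)$, we always have $\alpha^*\ge1$.

\begin{definition}[Parameters]
An instance has
\begin{itemize}
\item \emph{$k$ types} if it contains at most $k$ distinct valuations;
\item \emph{fluctuation} $\gamma\in(1,\infty]$ if $v_i(x)\le\gamma v_j(x)$ for all $i,j,x$, where $\gamma=\infty$ imposes no condition;
\item \emph{demand} $D\ge1$ if there are bundles $d_i$ with $v_i(d_i)=v_i(\one)$ and $\sum_i d_i\le D\cdot\one$.
\end{itemize}
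Throughout, $\delta=1-1/\gamma$.
\end{definition}

The capped instances of~\cite{blwz} have demand $D$ in this sense. Every instance has demand $n$, so in upper bounds we may assume $D\le n$.

\begin{definition}[Substitutes]
The indirect utility of agent $i$ at prices $p\in\bR^m_{\ge0}$ is $u_i(p)=\max_{x\in[0,1]^m}\{v_i(x)-p\cdot x\}$. The items are \emph{(gross) substitutes} if
\[
u_i(p\vee p')+u_i(p\wedge p')\le u_i(p)+u_i(p')
\]
for all $i,p,p'$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.
\end{definition}

Separable valuations $v_i(x)=\sum_e v_{i,e}(x(e))$ satisfy this with equality. They include linear valuations, capped linear valuations and all valuations for a single item.\footnote{For separable valuations the Shapley value is additive over items. Our bounds can then be applied to each item separately, ignoring agents with no value for it. This matches the convention for $\gamma$ in~\cite{blwz}.}

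Let $\acon(D,k,\gamma)$ be the supremum of $\alpha^*$ over instances with these parameters, and let $\asub(D,k,\gamma)$ be the supremum over those with substitutes. Our lower bounds on these quantities use at most $D$ agents. Setting $D=n$ therefore gives the worst case for at most $n$ agents. All implied constants are absolute unless indicated.

\subsection{A Dual View}

For weights $w\in\bR^n_{\ge0}$, let $W(w)$ be the maximum of $\sum_i w_iv_i(x_i)$ over allocations. We write $w(S)=\sum_{i\in S}w_i$.

\begin{lemma}\label{lem:dual}
We have $\alpha^*\le\alpha$ if and only if $w\cdot\phi\le\alpha W(w)$ for all $w\ge0$.
\end{lemma}
\begin{proof}
The set of vectors in $\bR^n$ that lie below the utility vector of some allocation is closed and convex. Its support function is $W(w)$ for $w\ge0$ and $+\infty$ otherwise. The claim is the separation criterion for $\phi/\alpha$ to belong to this set.
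\end{proof}

By continuity and scaling, upper bounds need only consider strictly positive $w$ with $W(w)=1$. \emph{We fix such a $w$ in all upper-bound arguments.} If $i=\pi^{-1}(s)$ is the agent in position $s$, define
\[
c_s=\E[w_i\Delta_i^\pi],\qquad C(a,b)=\sum_{a<s\le b}c_s ,
\]
where $a,b$ are real. We call $C(a,b)$ the \emph{cost} of the positions in $(a,b]$. Our task is to bound $w\cdot\phi=C(0,n)$.

Fix an optimal allocation for every coalition. Following~\cite{blwz}, the \emph{temporary bundle} $y_i$ of agent $i$ is her bundle in the allocation for the coalition consisting of her and her predecessors.

\begin{lemma}[cf.\ {\cite[Sections 3.1--3.2]{blwz}}]\label{lem:base}
With $i=\pi^{-1}(s)$, we have $c_s\le\E[w_iv_i(y_i)]\le\min\{1/s,D/n\}$. Consequently $\alpha^*\le1+\ln D$.
\end{lemma}
\begin{proof}
The predecessors of $i$ could keep their bundles without her, so $\Delta_i^\pi\le v_i(y_i)$. Given the set of the first $s$ agents, $i$ is a uniform member of it, and the weighted welfare of their allocation is at most $1$. This gives the bound $1/s$. The allocation $(d_j/D)_j$ shows that $\sum_jw_jv_j(\one)\le D$, which gives the bound $D/n$. Finally, $C(0,n)\le\int_0^n\min\{1/s,D/n\}\,ds=1+\ln D$.
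\end{proof}

We will also use that $\sum_{a<s\le n}1/s\le1+\ln(n/a)$ for $0<a\le n$.

Suppose now that $\gamma<\infty$. Put $\vmin=\min_iv_i$ and $g(r)=r\,\vmin(\one/r)$ for real $r\ge1$. The function $\vmin$ is concave, so $g$ is positive and non-decreasing. We call an agent \emph{$r$-heavy} if $w_i>1/g(r)$, and \emph{$r$-light} otherwise. Let $H_r$ be the set of $r$-heavy agents.

\begin{lemma}\label{lem:g}
For every nonempty $S$, $f(S)\le\gamma g(|S|)$. For every $r\ge1$, $w(H_r)\,g(r)\le r$.
\end{lemma}
\begin{proof}
The first claim follows from $v_i\le\gamma\vmin$ and Jensen's inequality. If $|H_r|\ge r$, an equal split among $H_r$ would have weighted welfare greater than $g(|H_r|)/g(r)\ge1$, which is impossible. So each member of $H_r$ can be given $\one/r$, and $w(H_r)\,\vmin(\one/r)\le1$.
\end{proof}

\section{Shapley Value Fairness for Concave Valuations}

We first place no restriction on the valuations beyond concavity.

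\begin{theorem}\label{thm:con}
For all $D\ge3$, $k\ge2$ and $\gamma\in(1,\infty]$, we have $\acon(D,k,\gamma)=\Theta(1+\delta\ln D)$. More precisely:
\begin{enumerate}
\item[(a)] every instance satisfies $\alpha^*\le\frac\delta2\ln D+5\gamma$;
\item[(b)] as $D\to\infty$, $\acon(D,2,\gamma)\ge\frac\delta2\bigl(\ln D-O(\ln\ln D)\bigr)$ uniformly in $\gamma$;
\item[(c)] if $D\to\infty$ and $\gamma/\ln D\to\infty$, then $\acon(D,2,\gamma)=(1+o(1))\ln D$.
\end{enumerate}
\end{theorem}

The first assertion follows from the others. For the upper bound, use (a) when $\gamma\le2$ and Lemma~\ref{lem:base} when $\gamma>2$. For the lower bound, use (b) and $\alpha^*\ge1$.

\subsection{Improved Approximation for Concave Valuations}

Assume $\gamma<\infty$. We bound late and early positions by different arguments. For late positions, we use that any agent can replace the newcomer at a small loss.

\begin{lemma}\label{lem:late}
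For $0<a\le n$, $\;C(a,n)\le\delta\bigl(1+\ln(n/a)\bigr)+2\gamma+1$.
\end{lemma}
\begin{proof}
Let $s\le n/2+1$, and condition on the set $S$ of the first $s-1$ agents. For $i\notin S$, let $y_i$ be her bundle in the allocation for $S\cup\{i\}$. Handing $y_i$ to any $j\notin S$ loses at most $\delta v_i(y_i)$. Hence
\[
f(S\cup\{i\})-f(S)\le\delta v_i(y_i)+f(S\cup\{j\})-f(S).
\]
Multiply by $w_i$ and average over independent uniform $i,j\notin S$. At least $n/2$ agents lie outside $S$, so their average weight is at most $2w(N)/n$. Taking the expectation over $S$ and using Lemma~\ref{lem:base}, we get
\[
c_s\le\frac\delta s+\frac{2w(N)}n\,\E\bigl[\Delta^\pi_{\pi^{-1}(s)}\bigr].
\]
The last expectations sum over all positions to $f(N)\le\gamma g(n)$. The equal split gives $w(N)g(n)/n\le1$. So the second terms total at most $2\gamma$. There are at most $n/2$ positions $s>n/2+1$, and each costs at most $2/n$.
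\end{proof}

The next lemma is the source of the factor $\frac12$.

\begin{lemma}\label{lem:early}
If $\gamma\le D\le n$ and $r=n/\sqrt{\gamma D}$, then $C(0,r)\le2\gamma$.
\end{lemma}
\begin{proof}
Note that $1\le n/D\le r$. In any order, the marginal contributions in positions at most $r$ sum to at most $\gamma g(r)$. The $r$-light agents therefore account for at most $\gamma$.

For all $i,j$ we have $v_i(\one)\le\gamma v_j(\one)=\gamma v_j(d_j)\le\gamma^2\vmin(d_j)$. Averaging over $j$ gives
\[
v_i(\one)\le\gamma^2\,\vmin\Bigl(\frac Dn\one\Bigr)=\frac{\gamma^2D}{n}\,g(n/D)\le\frac{\gamma^2D}{n}\,g(r).
\]
An agent arrives by position $r$ with probability at most $r/n$, and contributes at most $v_i(\one)$. By Lemma~\ref{lem:g}, the $r$-heavy agents account for at most
\[
\frac rn\cdot\frac{\gamma^2D}{n}\,w(H_r)g(r)\le\frac{\gamma^2Dr^2}{n^2}=\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}(a)]
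If $D<\gamma$, then $\alpha^*\le1+\ln D\le\gamma$. Otherwise the two lemmas give
\[
C(0,n)\le\tfrac\delta2\ln D+4\gamma+1+\delta\bigl(1+\tfrac12\ln\gamma\bigr).
\]
The last two terms sum to at most $1+\delta\gamma=\gamma$.
\end{proof}

\subsection{Lower Bound with Two Agent Types}

The hard instance has one bottleneck item and many raw materials. A small group of specialists is best at combining the bottleneck with a raw material. As more agents arrive, the other agents use up the raw materials one after another. This keeps reducing the output of the specialists already present, so the next specialist always finds room at the bottleneck.

\begin{lemma}\label{lem:two}
Let $0<\eta\le1/10$, and let $r,a\le n$ be positive integers such that $\theta=r/n$ satisfies $\theta\le\eta$ and $\theta a\ge\eta^{-3}$. For every $\gamma\in(1,\infty]$ there is an instance with $n$ agents, two types and fluctuation $\gamma$ in which
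\[
\alpha^*\ge\frac{(1-10\eta)\,\delta\ln(n/a)}{1+\gamma^{-1}\min\{J,\ r/(\eta a)\}},
\qquad\text{for some }J\le\frac{\ln(n/\eta)}{\ln(1+\eta)}.
\]
\end{lemma}
\begin{proof}
Put $s_j=a(1+\eta)^j$, and let $J$ be the least integer with $s_{J+1}\ge n/\eta$. The items are $0,1,\dots,J$. For $j\in[J]$ let
\[
h_j=\frac{1-3\eta}{\theta}\Bigl(\frac1{s_j}-\frac1{s_{j+1}}\Bigr).
\]
Each agent can \emph{consume} up to $1/s_j$ units of item $j$ and can \emph{process} up to $h_j$ units of it. Processing one unit also uses one unit of item $0$. Her valuation is
\[
v(x)=\max\Bigl\{\sum_{j=1}^J(\lambda t_j+\mu z_j):\ 0\le t_j\le h_j,\ \ 0\le z_j\le\frac1{s_j},\ \ t_j+z_j\le x(j),\ \ \sum_{j=1}^Jt_j\le x(0)\Bigr\}.
\]
There is a set $T$ of $r$ \emph{specialists} with $(\lambda,\mu)=(1,1/\gamma)$. The other agents are \emph{generalists}, with $(\lambda,\mu)=(1/\gamma,1)$. Both valuations are concave, non-decreasing and piecewise linear. They have the same constraints, so they agree within a factor $\gamma$.

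The specialists can process at most one unit in total. Hence
\begin{equation}\label{eq:standalone}
f(T)\le1+\frac1\gamma\sum_{j=1}^J\min\{1,r/s_j\}\le1+\frac1\gamma\min\{J,\ r/(\eta a)\}.
\end{equation}

\emph{A specialist's contribution.} Suppose specialist $i$ arrives in position $s\ge a$. Let $\sigma$ be the number of specialists among the first $s$ agents, and assume $\sigma\le(1+\eta)\theta s$. Then the number of generalists present is $o=s-\sigma\ge(1-2\eta)s$.

Consumption by a generalist earns the highest value per unit and needs no other item. So the predecessors of $i$ have an optimal plan in which generalists consume all of every item $j\in[J]$ with $s_j\le o$. Starting from this plan, let $i$ process $h_j$ units of every item in $B=\{j\in[J]:s_j\ge(1+\eta)s\}$. Write $P=\sum_{j\in B}h_j$.

We can restore feasibility by cutting only the generalists' processing. For $j\in B$, all consumption and all processing by specialists, including $i$, use at most
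\[
\frac s{s_j}+\sigma h_j\le(1+\eta)\frac s{s_j}\le1
\]
of item $j$. Of item $0$, the specialists including $i$ use at most
\[
\sigma\sum_{j:s_j>o}h_j\le\frac{\sigma(1-3\eta)}{\theta o}\le\frac{(1+\eta)(1-3\eta)}{1-2\eta}\le1.
\]
First remove the excess on each $j\in B$, which is at most $h_j$. If these cuts total $P'$, the remaining excess on item $0$ is at most $P-P'$, and we remove it as well. In all we cut at most $P$ units, each worth $1/\gamma$. Thus $\Delta_i^\pi\ge\delta P$.

The set $B$ is nonempty, its first index satisfies $s_j\le(1+\eta)^2s$, and $s_{J+1}\ge s/\eta$. Telescoping gives
\[
P\ge\frac{1-3\eta}{\theta s}\bigl((1+\eta)^{-2}-\eta\bigr)\ge\frac{1-6\eta}{\theta s}.
\]

\emph{Summing over positions.} Given that a specialist is in position $s$, the variable $\sigma-1$ is hypergeometric, with mean and variance at most $\theta s$. Since $\theta s\ge\eta^{-3}$, Chebyshev's inequality yields
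\[
\Pr[\sigma>(1+\eta)\theta s]\le\frac{\theta s}{(\eta\theta s-1)^2}\le\frac4{\eta^2\theta s}\le4\eta.
\]
Each position holds a specialist with probability $\theta$, so
\[
\sum_{i\in T}\phi_i\ge\sum_{s=a}^n\theta(1-4\eta)\,\delta\,\frac{1-6\eta}{\theta s}\ge(1-10\eta)\,\delta\ln(n/a).
\]
No allocation gives $T$ more than $f(T)$ in total, and \eqref{eq:standalone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}(b) and (c)]
Let $n=\lfloor D\rfloor$ be large. For (b), take $\eta=1/\ln n$, $r=\lceil\sqrt n\rceil$ and $a=\lceil r\eta^{-3}\rceil$. The hypotheses of Lemma~\ref{lem:two} hold, the denominator is at most $1+\eta^2$, and $\ln(n/a)=\frac12\ln n-O(\ln\ln n)$.

For (c), fix $\eta$ and take $r=\lfloor\eta n\rfloor$ and $a=\lceil2\eta^{-4}\rceil$. Then $J=O_\eta(\ln n)=o(\gamma)$ and $\delta\to1$, so $\alpha^*\ge(1-10\eta-o(1))\ln n$. Let $\eta\to0$. The matching upper bound is Lemma~\ref{lem:base}.
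\end{proof}

\section{Shapley Value Fairness for Substitutes: Refined Bounds}

We now exclude the complementarity used in Lemma~\ref{lem:two}. For $1<\gamma<\infty$ write
\[
A=\ln\gamma,\qquad L=\ln D,\qquad \Lambda=\frac{\ln(1+L/A)}{\ln(1+1/A)}.
\]
For $\gamma=\infty$ let $\Lambda=L$, which is the limit as $\gamma\to\infty$. If $D\ge3$, then $\Lambda\ge1$. If moreover $2\le\gamma<\infty$, then $\Lambda=\Theta(A\ln(1+L/A))$.

\begin{theorem}\label{thm:sub}
For all $D\ge3$, $k\ge1$ and $\gamma\in(1,\infty]$,
\[
\asub(D,k,\gamma)=\Theta(\min\{k,\Lambda\}).
\]
The lower bound holds with a single item.
\end{theorem}

After recalling the properties of prices that we need, we prove the bound $k$, the bound $O(\Lambda)$ and the lower bound in turn. It suffices to treat finite $\gamma$ in the last two steps. For $\gamma=\infty$, the upper bound is Lemma~\ref{lem:base} and the lower bound follows by taking the limit.

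\subsection{Prices and Marginal Contributions}

Each $u_i$ is nonnegative and non-increasing. The supply constraints are strictly feasible, so Lagrangian duality gives
\begin{equation}\label{eq:price}
f(S)=\min_{p\ge0}\Bigl\{p\cdot\one+\sum_{i\in S}u_i(p)\Bigr\},
\end{equation}
and the minimum is attained. The same duality for the weighted welfare gives a vector $q\ge0$ with
\begin{equation}\label{eq:q}
q\cdot\one+\sum_{i\in N}w_iu_i(q/w_i)=W(w)=1.
\end{equation}
The following facts are standard (see~\cite{am}).

\begin{lemma}\label{lem:gs}
For substitutes, $u_i(p\wedge p')\le u_i(p)+u_i(p')$ for all $p,p'$. Moreover, if $S$ is a possibly empty prefix of $\pi$ and $R\subseteq N\setminus S$, then
\[
\sum_{i\in R}\Delta_i^\pi\le f(S\cup R)-f(S).
\]
\end{lemma}
\begin{proof}
The first claim holds because $u_i(p\vee p')\ge0$. Next, let $p,p'$ attain \eqref{eq:price} for coalitions $X,X'$. Bound $f(X\cup X')$ using $p\vee p'$ and $f(X\cap X')$ using $p\wedge p'$. Apply submodularity of $u_i$ for $i\in X\cap X'$, and monotonicity for the other agents. This gives $f(X\cup X')+f(X\cap X')\le f(X)+f(X')$, so $f$ is submodular. Hence each $\Delta_i^\pi$ with $i\in R$ is at most the marginal contribution of $i$ to $S$ together with the earlier members of $R$. These quantities telescope.
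\end{proof}

\subsection{Few Agent Types}

The bound $k$ survives many forms of complementarity. Call a valuation $v$ \emph{radially diminishing} if $x\mapsto v(\lambda x)-\lambda v(x)$ is non-decreasing for every $\lambda\in(0,1)$. For differentiable $v$ this says that $\nabla v(\lambda x)\ge\nabla v(x)$, so it holds whenever all marginal values decrease as the bundle grows. It also holds for valuations that are homogeneous of degree at most one, such as concave Leontief, Cobb--Douglas and CES valuations. The class is closed under sums.

\begin{theorem}\label{thm:types}
Suppose that the items are substitutes, or that every valuation is radially diminishing. If there are $k$ types, then $\alpha^*\le k$. No smaller constant works, even for one item and linear valuations.
\end{theorem}
\begin{proof}
Let $T$ be the set of agents of one type, with valuation $v$. Put $G(s)=s\,v(\one/s)$ and $G(0)=0$, so that $f(T)=G(|T|)$. We claim that $\sum_{i\in T}\Delta_i^\pi\le G(|T|)$ in every order. For substitutes this is Lemma~\ref{lem:gs} with $S=\emptyset$.

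In the second case, let $i$ be the $s$-th member of $T$ to arrive. If $s=1$, then $\Delta_i^\pi\le G(1)$. If $s\ge2$, let $X\le\one$ be the total bundle of these $s$ agents in the optimal allocation just after $i$ arrives. Without $i$, the other $s-1$ can split $X$ equally. Therefore
\[
\Delta_i^\pi\le s\,v\Bigl(\frac Xs\Bigr)-(s-1)\,v\Bigl(\frac X{s-1}\Bigr)\le G(s)-G(s-1).
\]
The second inequality is the definition with $\lambda=(s-1)/s$, applied to $X/(s-1)\le\one/(s-1)$. Summing over $s$ proves the claim.

By symmetry, $\phi_i\le v(\one/|T|)$ for $i\in T$. Giving each member of $T$ the bundle $\one/(k|T|)$, for every type $T$, is feasible and $k$-SVF.

For tightness, take an integer $\beta\ge2$, and let type $t\in[k]$ consist of $\beta^t$ agents with value $\beta^{-t}$ per unit. An agent of type $t$ is first among the types $1,\dots,t$ with probability at least $(1-1/\beta)\beta^{-t}$. She then contributes at least $(1-1/\beta)\beta^{-t}$. So in an $\alpha$-SVF allocation each type needs at least $(1-1/\beta)^2/\alpha$ of the item. Thus $\alpha^*\ge k(1-1/\beta)^2$, which tends to $k$.
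\end{proof}

\subsection{Bounded Valuations}

We now prove that $\alpha^*=O(\Lambda)$ for substitutes. Light and heavy agents are again treated separately. In both cases we use the identity
\begin{equation}\label{eq:layers}
\sum_{i\in R}w_i\Delta_i^\pi=\int_0^\infty\sum_{i\in R_t}\Delta_i^\pi\,dt,\qquad\text{where } R_t=\{i\in R:w_i\ge t\}.
\end{equation}

\begin{lemma}\label{lem:light}
For $1\le r\le n$, the $r$-light agents account for at most $1+A$ of $C(0,r)$.
\end{lemma}
\begin{proof}
Fix $\pi$, and let $R$ be the set of $r$-light agents in positions at most $r$. By Lemma~\ref{lem:gs}, $\sum_{i\in R_t}\Delta_i^\pi\le f(R_t)$. We have $f(R_t)\le\gamma g(r)$ by Lemma~\ref{lem:g}, and $f(R_t)\le1/t$ because $W(w)=1$. Also, $R_t$ is empty for $t>1/g(r)$. So \eqref{eq:layers} is at most
\[
\int_0^{1/g(r)}\min\{\gamma g(r),1/t\}\,dt=1+\ln\gamma.\qedhere
\]
\end{proof}

For linear valuations $g$ is constant and no agent is heavy, so this lemma recovers the bound $1+\ln\gamma$ of~\cite{blwz}. In general the heavy agents need a further argument. Once many agents have arrived, prices are high enough that raising them by a factor $\gamma$ would leave little surplus to anyone.

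\begin{lemma}\label{lem:heavy}
For $1\le a\le b\le r\le n$, the $r$-heavy agents account for at most
\[
A+3\gamma^2\cdot\frac ba\cdot\frac rn
\]
of $C(a,b)$.
\end{lemma}
\begin{proof}
Fix $\pi$. Let $S$ be the first $\lfloor a\rfloor$ agents, and let $p$ attain \eqref{eq:price} for $S$. Let $R$ be the set of $r$-heavy agents in positions $(a,b]$. For $t>0$, with $q$ as in \eqref{eq:q}, define
\[
p^t=p\vee\bigl((\gamma p)\wedge(q/t)\bigr).
\]
For $j\in S$ we have $u_j(p^t)\le u_j(p)$. For $i\in R_t$ we have $q/t\ge q/w_i$, so Lemma~\ref{lem:gs} gives $u_i(p^t)\le u_i(\gamma p)+u_i(q/w_i)$. Using $p^t$ in \eqref{eq:price} for $S\cup R_t$, we obtain
\[
\sum_{i\in R_t}\Delta_i^\pi\le f(S\cup R_t)-f(S)\le(p^t-p)\cdot\one+\sum_{i\in R_t}\bigl(u_i(\gamma p)+u_i(q/w_i)\bigr).
\]
For an item $e$ with $p(e)>0$,
\[
\int_0^\infty\bigl(p^t(e)-p(e)\bigr)\,dt=\int_{p(e)}^{\gamma p(e)}\frac{q(e)}y\,dy=A\,q(e).
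\]
The left side is zero if $p(e)=0$. Since $q\cdot\one\le1$, identity \eqref{eq:layers} now yields
\begin{equation}\label{eq:window}
\sum_{i\in R}w_i\Delta_i^\pi\le A+\sum_{i\in R}w_i\bigl(u_i(\gamma p)+u_i(q/w_i)\bigr).
\end{equation}

From $v_i\le\gamma v_j$ we get $u_i(\gamma p)\le\gamma u_j(p)$ for every $j$. Averaging over $j\in S$, and using \eqref{eq:price} and Lemma~\ref{lem:g}, gives
\[
u_i(\gamma p)\le\frac{\gamma f(S)}{|S|}\le\frac{2\gamma^2g(r)}a.
\]
This bound does not depend on $\pi$. Each $r$-heavy agent belongs to $R$ with probability at most $b/n$. By \eqref{eq:q} and Lemma~\ref{lem:g}, the expectation of \eqref{eq:window} is therefore at most
\[
A+\frac bn\Bigl(\frac{2\gamma^2\,w(H_r)g(r)}a+1\Bigr)\le A+\frac bn\Bigl(\frac{2\gamma^2r}a+1\Bigr)\le A+\frac{3\gamma^2br}{an}.\qedhere
\]
\end{proof}

The factor $r/n$ lets us use longer and longer intervals as we move towards the start of the order.

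\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sub}]
Put
\[
\tau_0=4A+2/A,\qquad J=\lceil2/A\rceil,\qquad \mu=1+J/2\ge\max\{3/2,\ 1+1/A\}.
\]

\emph{The two ends.} By Lemma~\ref{lem:base}, the positions at most $n/D$ cost at most $1$. Consider the positions above $n\eu^{-\tau_0}$. If $A\ge1$, they cost at most $1+\tau_0\le7A$ by Lemma~\ref{lem:base}. If $A\le1$, then $\delta\le A$, and Lemma~\ref{lem:late} bounds their cost by $A(1+\tau_0)+2\eu+1\le14$.

\emph{One stage.} Let $\tau_0\le\tau<L$ and $r=n\eu^{-\tau}$, so that $r>n/D\ge1$. Consider the positions in $(\max\{1,n\eu^{-\mu\tau}\},\,r]$. The $r$-light agents account for at most $1+A$ of their cost. Cut the range into at most $J$ intervals $(a,b]$ with $b/a\le\eu^{\tau/2}$. By Lemma~\ref{lem:heavy}, in each interval the $r$-heavy agents account for at most
\[
A+3\gamma^2\eu^{-\tau/2}\le A+3\eu^{-1/A}\le4A.
\]
The whole stage thus costs at most $1+A+4AJ\le9+5A$.

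\emph{All stages.} The stages with $\tau=\tau_0\mu^h<L$, for $h=0,1,\dots$, cover the remaining positions. Since $\tau_0\ge A$, there are at most $1+\ln(1+L/A)/\ln\mu$ of them. Hence
\[
\alpha^*=O\left((1+A)\Bigl(1+\frac{\ln(1+L/A)}{\ln\mu}\Bigr)\right).
\]
This bound increases with $L$, so it remains valid when $D>n$. If $A\le1$, it is $O(\Lambda)$ because $\mu\ge1+1/A$. For the other cases note that $\Lambda\ge A\ln(1+L/A)$. If $1\le A\le L$, the bound is $O(A\ln(1+L/A))=O(\Lambda)$. If $A\ge L$, then $\Lambda\ge L\ln2$, and we use $\alpha^*\le1+L$ instead. Together with Theorem~\ref{thm:types}, this proves the upper bound.
\end{proof}

\subsection{Lower Bound for a Single Item}\label{ssec:sub-lower}

We build types with decreasing values and rapidly decreasing populations. Each type dominates the demand in its own range of prices. At higher prices its demand is as small as the fluctuation bound permits.

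\begin{lemma}\label{lem:single}
Let $\rho=1+12/A$, and let $K\ge1$ be an integer with $12K\rho^K\le L$. There is an instance with one item, at most $D$ agents, $K$ types and fluctuation $\gamma$ in which $\alpha^*\ge K/8$.
\end{lemma}
\begin{proof}
\emph{The instance.} For $j\in[K]$ let $\beta_j=6j\rho^{j-1}$ and $I_j=[j-1,j)$. Note that $\beta_{j+1}\ge\rho\beta_j+6$. Define
\[
\ell(z)=2\beta_j\Bigl(1+\frac{z-j+1}A\Bigr)\qquad\text{for }z\in I_j.
\]
Then $\ell$ is increasing on $[0,K)$ and at most $L$. Set $\psi(z)=0$ for $z<0$, $\psi(z)=\eu^{\ell(z)}/D$ for $0\le z<K$, and $\psi(z)=1$ for $z\ge K$. Writing $\psi(j^-)$ for the left limit, define
\[
\psi_j(z)=\begin{cases}\psi(z-A),&z<j-1,\\ \psi(z),&z\in I_j,\\ \max\{\psi(j^-),\psi(z-A)\},&z\ge j,\end{cases}
\qquad
v_j(x)=\int_0^\infty\eu^{-z}\min\{x,\psi_j(z)\}\,dz.
\]
Each $\psi_j$ is non-decreasing and right-continuous. We view $\psi_j(z)$ as a demand at price $\eu^{-z}$. Type $j$ has valuation $v_j$ and consists of $n_j=\lceil D\eu^{-\beta_j}\rceil\le2D\eu^{-\beta_j}$ agents. As $\beta_j\ge6j$, there are fewer than $D$ agents.

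Let $\bar v(x)=\int_0^\infty\eu^{-z}\min\{x,\psi(z)\}\,dz$. Since $\psi(z-A)\le\psi_j(z)\le\psi(z)$, a change of variable gives $\bar v/\gamma\le v_j\le\bar v$. So the fluctuation is $\gamma$.

\emph{Two estimates.} We claim that
\begin{equation}\label{eq:shift1}
\psi(z-A)\le\eu^{\beta_j/2}/D\qquad\text{if }z\in I_j\text{ and }z-A<j-1.
\end{equation}
This is trivial if $z<A$. Otherwise $z-A\in I_{j'}$ for some $j'<j$ with $j-j'+1>A$. Thus $j-j'\ge\max\{1,A/2\}\ge\frac12+\frac A4$, and
\[
\beta_j/\beta_{j'}\ge\rho^{j-j'}\ge1+\frac{12}A\Bigl(\frac12+\frac A4\Bigr)\ge4\Bigl(1+\frac1A\Bigr).
\]
Hence $\ell(z-A)\le2\beta_{j'}(1+1/A)\le\beta_j/2$, proving \eqref{eq:shift1}. It follows that
\begin{equation}\label{eq:shift2}
\psi(z-A)\le\eu^{-3\beta_j/2}\psi(z)\qquad\text{for all }z\in I_j.
\end{equation}
Indeed, either \eqref{eq:shift1} applies and $\ell(z)\ge2\beta_j$, or $z-A\in I_j$ and $\ell(z)-\ell(z-A)=2\beta_j$.

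\emph{Level games.} Let $j(i)$ denote the type of agent $i$, and put $f_z(S)=\min\{1,\sum_{i\in S}\psi_{j(i)}(z)\}$. Then
\[
f(S)=\int_0^\infty\eu^{-z}f_z(S)\,dz.
\]
The inequality $\le$ is immediate. For equality, let $z^*$ be the first level at which the total demand of the nonempty set $S$ reaches $1$. Choose $x_i$ between the left limit of $\psi_{j(i)}$ at $z^*$ and its value there, with $\sum_{i\in S}x_i=1$. This allocation attains $f_z(S)$ at every level.

Fix $z\in I_j$. The total demand of type $j$ is $Q=n_j\psi(z)\ge\eu^{\beta_j}$. For $j'<j$ we have
\[
n_{j'}\psi(j'^-)\le2\eu^{\beta_{j'}(1+2/A)}\le2\eu^{\beta_j-6(j-j')}.
\]
By \eqref{eq:shift2}, the total demand of all other types is therefore at most
\[
D\psi(z-A)+\sum_{j'<j}n_{j'}\psi(j'^-)\le\Bigl(\eu^{-\beta_j/2}+\frac2{\eu^6-1}\Bigr)Q\le\frac Q{10}.
\]
Generate the order by independent uniform arrival times in $[0,1]$. Let $Y$ and $Z$ be the demands of type $j$ and of the other types that arrive by time $1/Q$. In the game $f_z$, the marginal contributions of type $j$ total at least $\min\{1,Y\}-Z$. We have $\E[Z]\le1/10$. Using $\min\{1,\sum_iY_i\}\ge1-\prod_i(1-Y_i)$ for $Y_i\in[0,1]$, we also have
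\[
\E[\min\{1,Y\}]\ge1-(1-\psi(z)/Q)^{n_j}\ge1-1/\eu.
\]
So type $j$ has total Shapley value at least $1/2$ in $f_z$. Integrating over $I_j$, its total Shapley value in $f$ is at least $\eu^{-j}/2$.

\emph{The weights.} Give each agent of type $j$ the weight $\eu^j$. Then $w\cdot\phi\ge K/2$. Applying \eqref{eq:shift1} at $z=j-1$ and using monotonicity, we get $v_j(x)\le\eu^{1-j}x+\eu^{\beta_j/2}/D$. Hence
\[
W(w)\le\eu+2\sum_{j=1}^K\eu^{j-\beta_j/2}\le\eu+2\sum_{j\ge1}\eu^{-2j}<4.
\]
Lemma~\ref{lem:dual} gives $\alpha^*\ge K/8$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sub}]
Let $K_0\ge0$ be the largest integer with $12K_0\rho^{K_0}\le L$, and put $\kappa=K_0+1$. By Bernoulli's inequality,
\[
1+L/A<(1+12\kappa/A)\rho^\kappa\le\rho^{2\kappa}\le(1+1/A)^{24\kappa}.
\]
Thus $\Lambda<24(K_0+1)$. If $K_0=0$, the bound $\alpha^*\ge1$ suffices. Otherwise apply Lemma~\ref{lem:single} with $K=\min\{k,K_0\}\ge\min\{k,\Lambda/48\}$.
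\end{proof}

\subsection{Computation and Indivisible Items}

The sampling algorithm of~\cite[Section~3.4]{blwz} returns a $(1+\epsilon)\alpha^*$-SVF allocation with high probability. It runs in polynomial time provided that the underlying concave programs can be solved. Our upper bounds on $\alpha^*$ are therefore also guarantees for that algorithm.

Theorem~\ref{thm:sub} extends to lotteries over indivisible items. We use two known facts about monotone gross substitutes valuations on $2^M$. Their indirect utilities are submodular~\cite{am}. Every profile of them has a Walrasian equilibrium~\cite{kc}, so its optimal welfare is given by \eqref{eq:price}.

\begin{corollary}\label{cor:indivisible}
Consider indivisible items and $n\ge3$ agents with monotone gross substitutes valuations, $k$ types and fluctuation $\gamma$. Some lottery over allocations gives every agent expected utility at least $\phi_i/O(\min\{k,\Lambda\})$, where $\Lambda$ is evaluated at $D=n$.
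\end{corollary}
\begin{proof}
Extend $v_i$ to $[0,1]^m$ by taking the maximum of $\E[v_i(R)]$ over random sets $R$ with marginals $x$. The extension is concave, non-decreasing and continuous. It has the same indirect utility, and it preserves $k$ and $\gamma$. Scaling a valuation preserves gross substitutes. By \eqref{eq:price} and its weighted version, the divisible and indivisible instances thus have the same $f$ and the same $W$. Lemma~\ref{lem:dual} applies equally to expected utilities of lotteries, so the two optimal ratios coincide.
\end{proof}

\section{Conclusion}

We determined how the number of types and the fluctuation of valuations affect Shapley value fairness beyond the linear case. For agents whose valuations agree within a constant factor, the worst-case ratio is constant for linear valuations, doubly logarithmic for substitutes and logarithmic for general concave valuations.

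Some questions remain open. We have not determined the leading constant for substitutes, or for general concave valuations in the transition range $\gamma=\Theta(\ln D)$. Valuations with diminishing marginal values satisfy the bound $k$ even when they are not gross substitutes. We do not know whether they also admit a doubly logarithmic bound for constant $\gamma$.

\end{document}
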